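\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\hy}{\hat{\mathbf{y}}}
\newcommand{\hK}{\widehat{K}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\divg}{\operatorname{div}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Gap localization of TE-modes]{Gap Localization of TE-Modes by defects of arbitrary sign and contrast}
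\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the guided TE-modes which a line defect creates in a band gap of a two-dimensional photonic crystal with measurable coefficients. Brown, Hoang, Plum, Radosz and Wood found their number at a non-degenerate band edge, for nonnegative compactly supported defects that are small in the supremum norm. We allow defects of any sign, contrast and size. The number of eigenvalues is at most $N_0+N_1$ plus a constant times a weighted $L^1$-norm of the defect, where $2N_0$ and $2N_1$ are the total orders to which the band functions touch the two edges of the gap. When this norm is small, we determine the number exactly. The additive constant, the linear growth, the Lebesgue exponent and the power in the weight are optimal.
\end{abstract}

\maketitle

\section{Introduction}

A photonic crystal is a periodic dielectric which does not transmit light in certain ranges of frequency. These \emph{band gaps} are gaps in the spectrum of a periodic differential operator; see \cite{Joann}. A line defect can put spectrum back into a gap, and the corresponding waves are guided along the defect. For a fixed quasi-momentum along the line, the guided modes are eigenfunctions of a problem on a strip. We ask how many of them there are.

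For TE-polarization, Brown, Hoang, Plum, Radosz and Wood showed in \cite{BHPRW17} that a weak increase of the dielectric function from $\eps_0$ to $\eps_1$ creates an eigenvalue in the gap $(\Lambda_0,\Lambda_1)$. In \cite[Theorem 3]{BHPRW19} they proved that the number of eigenvalues equals the number of times the band functions attain $\Lambda_1$. The TM-case is treated in \cite{BHPW14}. The theorem of \cite{BHPRW19} requires non-constant band functions with non-degenerate minima, and a defect which is nonnegative, compactly supported across the line and small in $L^\infty$. This excludes every defect made by changing the geometry of a crystal of two fixed materials. Enlarging a rod is not small in $L^\infty$, and moving it gives a perturbation of both signs. The interest of defects of large magnitude and small extent is pointed out in \cite[Section 1]{BHPRW17} and, for Schr\"odinger operators, in \cite[Section VI]{Johnson}.

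In this paper we remove the conditions on sign, size, support and non-degeneracy. Let $2N_i$ be the sum of the orders to which the band functions attain $\Lambda_i$. In the simplest case, where $\eps_0,\eps_1\ge1$ and the defect lies in a fixed layer, we prove that the number $\cN$ of eigenvalues in the gap satisfies
\begin{equation}\label{intro}
\cN\le N_0+N_1+C\norm{\eps_1-\eps_0}_{L^1},
\end{equation}
with $C$ independent of $\eps_1$, and in particular of its contrast. If $\norm{\eps_1-\eps_0}_{L^1}$ is small and nonzero, then $\cN=N_1$ for $\eps_1\ge\eps_0$ and $\cN=N_0$ for $\eps_1\le\eps_0$. For small defects of both signs, $\cN$ is the number of positive eigenvalues of a Hermitian matrix of size $N_0+N_1$, provided this size is finite. Thus we do retain, for defects of both signs, the assumption that no band function is constant at an edge of the gap. Defects of unbounded support are covered by a weighted norm. We also show that these statements are sharp. In particular, every crystal with $N_0+N_1<\infty$ has arbitrarily weak defects which create all $N_0+N_1$ eigenvalues at once.

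The paper is organized as follows. Section \ref{sec_op} formulates the problem in terms of resolvents, and Section \ref{sec_FB} describes the Bloch waves at an edge of the gap. Section \ref{sec_prep} contains the $L^1$-estimates on which everything else rests. Section \ref{sec_upper} bounds the number of eigenvalues from above. Section \ref{sec_lower} bounds it from below and collects the results in our main statement (Theorem \ref{main}). Sharpness is proved in Section \ref{sec_sharp}, and a unique continuation lemma in Appendix \ref{app}.

Several of our tools have a history. Estimates of the form \eqref{intro} for potentials go back to Bargmann \cite{Bargmann}; for eigenvalue bounds in gaps see \cite{HS,FS}. The numbers $N_i$ are the analogues of the numbers of virtual bound states of higher order operators, and the space $X$ below is of the kind used to study those in \cite{Weidl}. The covering argument in Proposition \ref{propL1} is due to Rozenblum \cite{Roz}, and Lemma \ref{schur} is a version of the min-max principle of \cite{DES}. The $L^1$-size of an inhomogeneity of high contrast is used in electrostatics in \cite{CO}. Lower bounds in terms of the signature of a matrix appear for Schr\"odinger operators in \cite{Johnson}, and binding by one-dimensional potentials of mean zero in \cite{Simon,DVW}.

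\section{The operator theoretic formulation}\label{sec_op}

The magnetic field $H$ of a time-harmonic TE-wave satisfies
$$-\nabla\cdot\frac1{\eps(\bx)}\nabla H=\lambda H,\qquad \bx=(x,y)\in\R^2.$$
We write $\eps_0$ for the background, $\eps_1$ for the medium with the defect, and $a_i=1/\eps_i$. Let $\Omega=(0,1)\times\R$, $Q=(0,1)^2$ and $\hy=(0,1)$. We measure the defect by
$$d=(\eps_1-\eps_0)_++(a_1-a_0)_+ .$$
Thus $d=\eps_1-\eps_0$ if $\eps_1\ge\eps_0$, and $d\le|\eps_1-\eps_0|$ if $\eps_0,\eps_1\ge1$.

\begin{assumption}\label{ass}
Throughout the paper:
\begin{enumerate}
\item[(i)] $\eps_i>0$ and $\eps_i,a_i\in L^\infty(\R^2)$ for $i=0,1$.
\item[(ii)] $\eps_0$ is $\Z^2$-periodic and $\eps_1$ is $1$-periodic in $x$.
\item[(iii)] $d\in L^1(\Omega)$.
\end{enumerate}
\end{assumption}

Fix a quasi-momentum $k_x$ and a number $R\ge1$. Integrals without a domain are taken over $\Omega$, and $\norm{\cdot}$ is the norm of $L^2(\Omega)$ or of an operator in this space. For a bounded self-adjoint operator $T$ we put $T[u,v]=\la Tu,v\ra$ and $T[u]=T[u,u]$. For a Hermitian form, $n_+$ and $n_-$ denote the suprema of the dimensions of the subspaces on which it is positive definite and negative definite, respectively.

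Let $H^1_{qp}$ be the space of $u\in H^1_{loc}(\R^2)$ with $u|_\Omega\in H^1(\Omega)$ and $u(x+1,y)=e^{ik_x}u(x,y)$. The form
$$B_i[u]=\int a_i|\nabla u|^2+|u|^2,\qquad u\in H^1_{qp},$$
defines a self-adjoint operator $L_i+1$ in $L^2(\Omega)$. Following \cite{BHPRW17}, we work with the resolvents, and set
$$G_i=(L_i+1)^{-1},\qquad K=G_1-G_0 .$$

Let the gap $(\Lambda_0,\Lambda_1)$ be a bounded component of $(0,\infty)\setminus\sigma(L_0)$. If $\Lambda_0=0$, then $0\notin\sigma(L_0)$, since $L_0$ has trivial kernel. Let $\cN$ be the number of eigenvalues of $L_1$ in the gap, counted with multiplicity. \emph{Positive constants $c,C$ may depend on $\eps_0$, $k_x$, the gap and $R$, but never on $\eps_1$.} For example, $|a_1-a_0|+|\eps_1-\eps_0|\le Cd$.

We treat the two edges in the same way. For $i\in\{0,1\}$ put $\mu_i=(\Lambda_i+1)^{-1}$, $g=\mu_0-\mu_1$ and
\begin{equation}\label{AV}
\varsigma=(-1)^{i+1},\qquad A=\varsigma(\mu_i-G_0),\qquad V=\varsigma K .
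\end{equation}
We drop the index $i$ while one edge is under discussion. The operator $A$ has no spectrum in $(-g,0)$. Let $\ch_+$ and $\ch_-$ be its spectral subspaces for $[0,\infty)$ and $(-\infty,-g]$. Let $\cN_i$ be the number of eigenvalues of $A-V=\varsigma(\mu_i-G_1)$ in $[-g/2,0)$. These two intervals correspond to the two halves of $(\mu_1,\mu_0)$, so
\begin{equation}\label{halves}
\cN\le\cN_0+\cN_1,\qquad\text{with equality if }\norm K<g/2 .
\end{equation}

Let $G_+$ and $G_-$ be the resolvents belonging to $\eps_+=\max(\eps_0,\eps_1)$ and $\eps_-=\min(\eps_0,\eps_1)$, and put $\hK=G_+-G_-$. Since $G_-\le G_i\le G_+$, we have $|K[f]|\le\hK[f]$, and by polarization
\begin{equation}\label{CS}
|K[f,f']|^2\le\hK[f]\,\hK[f'].
\end{equation}
Let $-\divg$ be the adjoint of the gradient defined on $H^1_{qp}$, and let $H_{\divg}$ be its domain with the graph norm.

\begin{lemma}\label{var}
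Let $f\in L^2(\Omega)$ and $v=G_0f$. Then
\begin{equation}\label{twosided}
\int(a_0-a_1)|\nabla v|^2\le K[f]\le\int a_0^2(\eps_1-\eps_0)|\nabla v|^2 .
\end{equation}
Moreover, for all $\tau\in H_{\divg}$ and $z\in H^1_{qp}$,
\begin{equation}\label{trial}
\hK[f]\le C\big(\norm{\tau}_{H_{\divg}}^2+\norm z_{H^1}^2\big)+\int d\,\big(|a_0\nabla v-\tau|^2+|\nabla(v-z)|^2\big).
\end{equation}
\end{lemma}

\begin{proof}
For $u\in H^1_{qp}$ and $e\in H_{\divg}$ we have $\la f,u\ra=\la f+\divg e,u\ra+\la e,\nabla u\ra$. Hence
$$2\operatorname{Re}\la f,u\ra-B_i[u]\le\int\eps_i|e|^2+|f+\divg e|^2 .$$
Both sides equal $G_i[f]$ for $u=G_if$ and $e=a_i\nabla G_if$. So $G_i[f]$ is the maximum of the left side and the minimum of the right side. Take $i=1$, $u=v-z$ and $e=a_0\nabla v-\tau$, and expand the functionals for $i=0$ about their extrema. This gives
\begin{align*}
-K[f]&\le B_0[z]+\int(a_1-a_0)|\nabla(v-z)|^2,\\
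K[f]&\le\int\big(\eps_0|\tau|^2+|\divg\tau|^2\big)+\int(\eps_1-\eps_0)|a_0\nabla v-\tau|^2 .
\end{align*}
For $z=0$ and $\tau=0$ this is \eqref{twosided}. To get \eqref{trial}, add the first inequality with $\eps_-$ in place of $\eps_1$ to the second with $\eps_+$ in place of $\eps_1$.
\end{proof}

\section{Floquet-Bloch theory at an edge of the gap}\label{sec_FB}

The Floquet transform in $y$ represents $L_0$ as the direct integral over $k\in[-\pi,\pi]$ of operators $L(k)$ in $L^2(Q)$; see \cite{KuchmentBook}. They are given by the forms $\int_Qa_0|(\nabla+ik\hy)\varphi|^2$ on the $H^1$-functions which are $k_x$-quasi-periodic in $x$ and periodic in $y$. This is a self-adjoint holomorphic family of type (B) with compact resolvent. Near any real $k$, the eigenvalues close to $\Lambda$ therefore form finitely many holomorphic branches, the band functions. The eigenfunctions can be chosen holomorphic with values in $H^1(Q)$, and orthonormal in $L^2(Q)$ for real arguments \cite[Chapter VII]{Kato}.

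If some branch is identically equal to $\Lambda$, we call the edge \emph{flat} and put $N=\infty$. In that case $\ker A$ has infinite dimension. For the rest of this section the edge is not flat. Then $\Lambda\in\sigma(L(k))$ for only finitely many $k\in[-\pi,\pi)$. We list the branches through $\Lambda$ at these points as
$$L(k_j+\xi)\varphi_j(\xi)=\lambda_j(\xi)\varphi_j(\xi),\qquad\lambda_j(0)=\Lambda,\qquad j=1,\dots,n,$$
where the $k_j$ need not be distinct. The Bloch waves are $\psi_j(\xi)=e^{i(k_j+\xi)y}\varphi_j(\xi)$. Since $\lambda_j$ does not enter the gap, the zero of $\lambda_j-\Lambda$ at $\xi=0$ has an even order $2m_j$.

Fix a small $\delta\in(0,1)$ with the following properties. The functions $\varphi_j$ and $(\lambda_j+1)^{-1}$ are holomorphic for $|\xi|<3\delta$. The intervals $[k_j-\delta,k_j+\delta]$ with distinct centres are disjoint modulo $2\pi$. For $\xi\in[-\delta,\delta]$, the number $|\lambda_j(\xi)-\Lambda|$ is comparable to $\xi^{2m_j}$, and the eigenvalues of $L(k_j+\xi)$ not on our list stay away from $\Lambda$.

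\begin{defn}\label{defN}
Put $N=m_1+\dots+m_n$ and $m=\max_jm_j$. Let $\omega(\bx)$ be the mean of $\sum_j(|\varphi_j(\xi)|^2+|\nabla\varphi_j(\xi)|^2)$ over the circle $|\xi|=2\delta$. We measure the size of the defect by
$$b=\int d+\int_{|y|>R}|y|^{2m-1}\omega\,d,\qquad h=\int d+\sup_{r\ge R}\,r^{2m-1}\int_{|y|>r}\omega\,d .$$
If $\Lambda=\Lambda_0=0$, the list is empty and we put $N=0$, $m=1$, $\omega=0$.
\end{defn}

\begin{remark}\label{remsize}
Clearly $h\le b$, and $h=b=\int d$ if $\eps_1=\eps_0$ for $|y|>R$. The weight $\omega$ depends only on the background. It is $\Z^2$-periodic and integrable over $Q$, so
$$h\le C\norm{(1+|y|)^{2m}d}_\infty .$$
If $\eps_0$ is piecewise constant with disjoint smooth interfaces, then $\omega$ is bounded, by the gradient estimates of \cite{LV}. The supremum in $h$ is Muckenhoupt's quantity from the weighted Hardy inequality \cite{Muck}.
\end{remark}

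For $\alpha=(\alpha_{jp})\in\C^N$, where $1\le j\le n$ and $0\le p<m_j$, let
$$\psi_\alpha=\sum_{j,p}\frac{\alpha_{jp}}{p!}\,\partial_\xi^p\psi_j(0),\qquad E=\{\psi_\alpha:\alpha\in\C^N\}.$$
Differentiating in $\xi$, we see that each $\psi\in E$ is a weak solution of $-\nabla\cdot a_0\nabla\psi=\Lambda\psi$, and that $E$ is invariant under the shift by $\hy$. The function $\partial_\xi^p\psi_j(0)$ is $e^{ik_jy}$ times a polynomial in $y$ with $y$-periodic coefficients and leading term $(iy)^p\varphi_j(0)$. Terms with different $k_j$ lie in different generalized eigenspaces of the shift, and the $\varphi_j(0)$ with the same $k_j$ are orthonormal. Hence $\dim E=N$.

Let $\cP\subset L^2(\Omega)$ be the space of wave packets
$$u=\sum_j\frac1{2\pi}\int_{-\delta}^\delta\hat F_j(\xi)\psi_j(\xi)\,d\xi,\qquad \hat F_j\in L^2(-\delta,\delta),$$
with envelopes $F_j(y)=\frac1{2\pi}\int_{-\delta}^\delta\hat F_j(\xi)e^{i\xi y}d\xi$. This space reduces $A$ and is contained in $\ch_+$. By the choice of $\delta$,
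\begin{equation}\label{Apacket}
cA[u]\le\sum_j\norm{F_j^{(m_j)}}_{L^2(\R)}^2\le CA[u]\quad(u\in\cP),\qquad |A|\ge c\ \text{ on }\cP^\perp .
\end{equation}
With $D=-i\,d/dy$, define the bounded map $J:L^2(\Omega)\to\C^N$ by $Ju=(D^pF_j(0))_{j,\,p<m_j}$ on $\cP$ and $J=0$ on $\cP^\perp$. We introduce the norm
$$\norm u_X^2=|A|[u]+|Ju|^2\le C\norm u^2 .$$
The spaces $\cP$ and $\cP^\perp$ are orthogonal for this norm too, and on $\cP^\perp$ it is equivalent to the $L^2$-norm.

\begin{lemma}\label{packet}
For $u\in\cP$ put $v=G_0u$ and $\Phi(r)=\sum_j\int_{-r}^r|F_j^{(m_j)}|\,dy$.
\begin{enumerate}
\item[(i)] Almost everywhere,
\begin{align*}
|u|^2+|v|^2+|\nabla v|^2&\le C\omega\,(1+|y|)^{2m-2}\big(\norm u_X^2+\Phi(|y|)^2\big)\\
&\le C\omega\,(1+|y|)^{2m-1}\norm u_X^2 .
\end{align*}
\item[(ii)] For $\chi=\chi(y)\in C_c^\infty(\R)$, the maps $u\mapsto\chi v\in H^1_{qp}$ and $u\mapsto\chi a_0\nabla v\in H_{\divg}$ are compact on $(\cP,\norm\cdot_X)$.
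\item[(iii)] For $\psi=\psi_\alpha$ and $r\ge1$ there are $u_r\in\cP$, linear in $\psi$, with $Ju_r=\alpha$ and
$$A[u_r]\le C|\alpha|^2/r,\qquad|\nabla G_0u_r|^2\le C\omega\,(1+|y|)^{2m-2}|\alpha|^2 .$$
As $r\to\infty$, $\nabla G_0u_r\to\mu\nabla\psi$ almost everywhere and in $L^2_{loc}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $(\lambda_j(\xi)+1)^{-1}\varphi_j(\xi)=\sum_{l\ge0}q_{jl}\xi^l$. Parseval's identity on the circle gives $\sum_{j,l}(2\delta)^{2l}(|q_{jl}|^2+|\nabla q_{jl}|^2)\le C\omega$. We have
\begin{equation}\label{series}
v(\bx)=\sum_je^{ik_jy}\sum_{l\ge0}q_{jl}(\bx)\,D^lF_j(y),
\end{equation}
and $u$ has the same expansion with the Taylor coefficients of $\varphi_j$. Since $\hat F_j$ is supported in $[-\delta,\delta]$, \eqref{Apacket} and Taylor's formula give
\begin{equation}\label{envelope}
|D^lF_j(y)|\le\begin{cases}C\delta^lA[u]^{1/2},&l\ge m_j,\\ C(1+|y|)^{m-1}\big(|Ju|+\Phi(|y|)\big),&l<m_j.\end{cases}
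\end{equation}
Now (i) follows from the Cauchy-Schwarz inequality in \eqref{series} and from $\Phi(r)^2\le CrA[u]$.

Let $I$ be a compact interval. By \eqref{envelope} and the Arzel\`a-Ascoli theorem, $u\mapsto D^lF_j\in C^1(I)$ is compact, with norm at most $C_I\delta^l$. As $\norm{q_{jl}}_{H^1(Q)}\le C(2\delta)^{-l}$, the series \eqref{series} converges in operator norm. So the restrictions of $v$ and $u$ to $(0,1)\times I$ depend compactly on $u$, with values in $H^1$. Since $\divg(\chi a_0\nabla v)=\chi(v-u)+a_0\nabla\chi\cdot\nabla v$, this proves (ii).

For (iii), choose $\Theta_p$ with $\hat\Theta_p\in C_c^\infty(-\delta,\delta)$ such that $(D^l\Theta_p(0))_{0\le l,p<m}$ is the unit matrix. Let $u_r$ have the envelopes
$$F_j(y)=\sum_{p<m_j}\alpha_{jp}r^p\Theta_p(y/r).$$
Then $Ju_r=\alpha$, $A[u_r]\le C|\alpha|^2/r$ and $\Phi\le C|\alpha|$, so (i) gives the pointwise bound. As $r\to\infty$, $F_j$ and its derivatives tend pointwise to $\sum_p\alpha_{jp}(iy)^p/p!$ and its derivatives. By \eqref{envelope} we may pass to the limit in \eqref{series} and in its gradient. Finally, $e^{ik_jy}\sum_lq_{jl}D^l(iy)^p/p!$ is the coefficient of $\xi^p$ in $(\lambda_j(\xi)+1)^{-1}\psi_j(\xi)$. For $p<m_j$ this coefficient is $\mu\,\partial_\xi^p\psi_j(0)/p!$.
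\end{proof}

Let $X$ be the completion of $L^2(\Omega)$ in the norm $\norm\cdot_X$. The map $J$ and the forms $A$ and $|A|$ extend to $X$ by continuity. The packets $u_r$ converge in $X$, and we identify their limit with $\psi_\alpha$. Then $J\psi_\alpha=\alpha$ and $|A|[\psi_\alpha]=0$, so we have the orthogonal decomposition
$$X=E\oplus X_0,\qquad X_0=\ker J\supset\ch_- .$$
Let $P_0$ and $P_-$ be the orthogonal projections in $X$ onto $X_0$ and $\ch_-$. The operator $\sS=I-2P_-$ is unitary and self-adjoint in $X_0$, and
\begin{equation}\label{AinX}
A[u,u']=\la\sS P_0u,P_0u'\ra_X\qquad(u,u'\in X).
\end{equation}

\section{Preparatory results}\label{sec_prep}

The right side of \eqref{twosided} cannot be controlled by $\int d$, because $\nabla v$ is unbounded. We therefore use \eqref{trial} with smoothed trial fields. Expand functions on $\Omega$ in the plane waves $e^{i(k_x+2\pi p)x+i\eta y}$, $p\in\Z$, $\eta\in\R$. Let $\Pi=\Pi_\ell$ be the orthogonal projection onto the wave vectors of length at most $\ell$. It commutes with $\nabla$ and $\divg$, and tends strongly to the identity in $H^1_{qp}$ and in $H_{\divg}$ as $\ell\to\infty$. Its kernel is constant on the diagonal, so the Hilbert-Schmidt norm of $d^{1/2}\Pi$ satisfies
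\begin{equation}\label{HS}
\norm{d^{1/2}\Pi}_{HS}^2\le C_\ell\int d .
\end{equation}
We shall use that a nonnegative form with trace $T$ is bounded by $T$ on the whole space, and by $t$ on a closed subspace of codimension at most $T/t$.

\begin{prop}\label{propL1}
For every $t>0$ there is $C_t$ such that $\hK[f]\le t\norm f^2$ on a closed subspace of $L^2(\Omega)$ of codimension at most $C_t\int d$. In particular, $K$ is compact, and $\norm K\le t$ if $C_t\int d<1$.
\end{prop}

\begin{proof}
Let $\theta>0$. Divide $\Omega$ into a grid of squares of side $1/\nu$, where $\nu\in\N$ and $\nu^{-2}\norm{\eps_0}_\infty\le\theta/2$. Let $\Av$ be the operator of averaging over these squares. We claim that
\begin{equation}\label{cutoff}
\lim_{\ell\to\infty}\norm{(I-\Pi_\ell)T}=0\qquad\text{for }T=G_0,\ \nabla G_0,\ a_0\nabla G_0,\ \Av .
\end{equation}
Indeed, the Floquet fibres $T(k)$ depend norm-continuously on $k\in[-\pi,\pi]$. They are compact, since $T(k)^*T(k)\le C(L(k)+1)^{-1}$ in the first three cases and the rank is finite in the last. The fibres of $I-\Pi_\ell$ tend strongly to zero, uniformly in $k$. This proves \eqref{cutoff}. Fix $\ell$ so that the four norms are at most $\theta^{1/2}$. Since $0\le\hK\le G_+$,
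\begin{equation}\label{lowhigh}
\hK[f]\le2\hK[\Pi f]+2\norm{G_+^{1/2}(I-\Pi)f}^2 .
\end{equation}

For the first term let $v=G_0\Pi f$, and apply \eqref{trial} with $\tau=(I-\Pi)a_0\nabla v$ and $z=(I-\Pi)v$. Here $\divg\tau=(I-\Pi)(v-\Pi f)=z$. Therefore
$$\hK[\Pi f]\le C\theta\norm f^2+\int d\,\big(|\Pi a_0\nabla v|^2+|\Pi\nabla v|^2\big).$$
By \eqref{HS}, the integral is a form in $f$ with trace at most $C_\theta\int d$. So $\hK[\Pi f]\le C\theta\norm f^2$ on a closed subspace of codimension at most $C_\theta\int d$.

For the second term we use the Sobolev-Poincar\'e inequality for $W^{1,1}\subset L^2$, which is scale invariant in two dimensions. If $\Delta$ is a rectangle with side ratio at most $2$ and $u_\Delta$ is the mean of $u$ over $\Delta$, then
\begin{equation}\label{SP}
\int_\Delta|u-u_\Delta|^2\le C\Big(\int_\Delta|\nabla u|\Big)^2\le C\int_\Delta\eps_+\int_\Delta\eps_+^{-1}|\nabla u|^2 .
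\end{equation}
Call a grid square $\Delta$ heavy if $\int_\Delta\eps_+>\theta$. Since $\eps_+\le\eps_0+d$ and $\int_\Delta\eps_0\le\theta/2$, a heavy square satisfies $\int_\Delta\eps_+\le2\int_\Delta d$. Each of its points is the centre of an axis-parallel square whose intersection $\Delta'$ with $\Delta$ has $\int_{\Delta'}\eps_+=\theta$. The rectangles $\Delta'$ have side ratio at most $2$. By the Besicovitch covering theorem, some of them cover $\Delta$ with overlap bounded by an absolute constant. Their number is then at most $C\theta^{-1}\int_\Delta d$.

Impose on $u\in H^1_{qp}$ the conditions $u_{\Delta'}=0$ for all selected rectangles in all heavy squares. These are at most $C\theta^{-1}\int d$ conditions. On a heavy square we use $\int_\Delta|u-u_\Delta|^2\le\int_\Delta|u|^2$ and apply \eqref{SP} to the rectangles. On the other squares we apply \eqref{SP} directly. This gives $\norm{u-\Av u}^2\le C\theta B_+[u]$, where $B_+$ is the form belonging to $\eps_+$. Hence
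$$\norm{(I-\Pi)u}^2\le2\norm{u-\Av u}^2+2\norm{(I-\Pi)\Av u}^2\le C\theta B_+[u].$$
Now $G_+^{1/2}$ maps $L^2(\Omega)$ isometrically onto $(H^1_{qp},B_+)$. So $(I-\Pi)G_+^{1/2}$ is the sum of an operator of norm at most $(C\theta)^{1/2}$ and one of rank at most $C\theta^{-1}\int d$. The same holds for its adjoint. Insert both estimates in \eqref{lowhigh} and take $\theta$ to be a small multiple of $t$. The assertions about $K$ follow from $|K[f]|\le\hK[f]$.
\end{proof}

In particular, the spectrum of $L_1$ in the gap is discrete. We next replace the $L^2$-norm by the weaker norm of $X$. Fix a real $\chi=\chi(y)\in C_c^\infty(\R)$ with $\chi=1$ for $|y|\le R+1$.

\begin{prop}\label{propX}
Let $N<\infty$ and $h<\infty$. Then $\hK$ and $K$ extend to bounded forms on $X$. For every $t>0$ there is $C_t$ such that the inequality $\hK[f]\le t\norm f_X^2$ holds
\begin{enumerate}
\item[(i)] on a closed subspace of $X$ of codimension at most $C_tb$;
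\item[(ii)] on all of $X$, if $C_th<1$.
\end{enumerate}
\end{prop}

\begin{proof}
As $\hK\ge0$, we may treat $\cP$ and $\cP^\perp$ separately, at the cost of a factor $2$. On $\cP^\perp$ the assertions follow from Proposition \ref{propL1}. For $u\in\cP$ and $v=G_0u$, apply \eqref{trial} with
$$\tau=(I-\Pi)(\chi a_0\nabla v),\qquad z=(I-\Pi)(\chi v).$$
By Lemma \ref{packet}(ii) we can choose $\ell$, independently of $\eps_1$, so that
\begin{equation}\label{three}
\begin{split}
\hK[u]\le\frac t6\norm u_X^2&+2\int d\,\big(|\Pi(\chi a_0\nabla v)|^2+|\Pi\nabla(\chi v)|^2\big)\\
&+C\int_{|y|>R}d\,\big(|v|^2+|\nabla v|^2\big).
\end{split}
\end{equation}
By \eqref{HS}, the second term has trace at most $C_t\int d$ with respect to $\norm\cdot_X$.

At almost every point, \eqref{series} defines $v$ and the components of $\nabla v$ as linear functionals of $u$. Lemma \ref{packet}(i) bounds their squared norms by $C\omega(1+|y|)^{2m-1}$. By Bessel's inequality, the third term in \eqref{three} has trace at most $Cb$. This proves (i).

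To bound the third term in norm, split the integral at $|y|=r_l=2^lR$, $l\ge0$. By the first inequality of Lemma \ref{packet}(i) and the monotonicity of $\Phi$, it is at most
$$Ch\sum_{l\ge0}\frac{\norm u_X^2+\Phi(2r_l)^2}{r_l}\le Ch\Big(\norm u_X^2+\int_0^\infty\frac{\Phi(r)^2}{r^2}\,dr\Big)\le Ch\norm u_X^2 .$$
The last step uses Hardy's inequality and \eqref{Apacket}. This proves the boundedness and (ii).
\end{proof}

For defects in a fixed layer, closeness of the resolvents is enough.

\begin{lemma}\label{normres}
Let $N<\infty$ and $\eps_1=\eps_0$ for $|y|>R$. Then $|K[u]|\le C\norm K\,\norm u_X^2$.
\end{lemma}

\begin{proof}
Let $z=Kf$. Then $B_0[\phi,z]=0$ for all $\phi\in H^1_{qp}$ vanishing for $|y|\le R$. By Caccioppoli's inequality, $\norm{\,|\nabla\chi|\nabla z}\le C\norm z$. For $u\in\cP$ and $v=G_0u$,
\begin{align*}
\la u,(1-\chi)z\ra&=B_0[v,(1-\chi)z]-B_0[(1-\chi)v,z]\\
&=\int a_0\nabla\chi\cdot\big(v\overline{\nabla z}-\overline z\nabla v\big).
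\end{align*}
Lemma \ref{packet}(i), applied also to $\chi u$, gives $|\la u,z\ra|\le C\norm u_X\norm z$. For $u\in\cP^\perp$ this is clear. So the orthogonal projection $P$ in $L^2(\Omega)$ onto the closure of the range of $K$ satisfies $\norm{Pu}\le C\norm u_X$. It remains to note that $K[u]=K[Pu]$.
\end{proof}

Our last preparatory result is proved in Appendix \ref{app}.

\begin{lemma}\label{ucp}
Let $\Lambda>0$, and let $\psi\in H^1_{loc}(\R^2)$ be a nonzero weak solution of $-\nabla\cdot a_0\nabla\psi=\Lambda\psi$. Then $\nabla\psi\ne0$ almost everywhere.
\end{lemma}

\section{Upper bound on the number of eigenvalues}\label{sec_upper}

In the next lemma and proposition, $V$ may be any compact self-adjoint operator in $L^2(\Omega)$. We first eliminate the spectrum on the far side of the gap. Here the edge may be flat.

\begin{lemma}\label{schur}
Let $\norm V\le g/4$, and define
\begin{equation}\label{defS}
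S[u]=\max_{z\in\ch_-}(A-V)[u+z],\qquad u\in\ch_+ .
\end{equation}
Then $A-V$ has exactly $n_-(S)$ eigenvalues in $[-g/2,0)$. If $V\le0$, then $n_-(S)=0$. If $V\ge0$, then
\begin{equation}\label{Shalf}
S[u]\le A[u]-\tfrac12V[u].
\end{equation}
\end{lemma}

\begin{proof}
For $0\le s\le g/2$, the compression of $A-V+s$ to $\ch_-$ is at most $-g/4$. Let $S_s$ be its Schur complement, that is, the operator in $\ch_+$ with the form $\max_{z\in\ch_-}(A-V+s)[u+z]$. The kernels of $S_s$ and $A-V+s$ have the same dimension. The operator $S_s$ is norm-continuous in $s$, satisfies $S_{s'}\ge S_s+s'-s$ for $s'>s$, and $S_{g/2}\ge g/4$. So its min-max values $\kappa_l(s)$ are continuous, strictly increasing, and positive at $s=g/2$.

Since $S_s-A-s$ is compact in $\ch_+$, the essential spectrum of $S_s$ lies in $[s,\infty)$. For $s>0$, therefore, $\dim\ker S_s$ is the number of $l$ with $\kappa_l(s)=0$. Summing over $s\in(0,g/2]$, we obtain the number of $l$ with $\kappa_l(0)<0$, which is $n_-(S)$.

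If $V\le0$, the choice $z=0$ shows that $S\ge0$. If $V\ge0$, then for $z\in\ch_-$
$$\tfrac12V[u]\le V[u+z]+V[z]\le V[u+z]-A[z],$$
which gives \eqref{Shalf}.
\end{proof}

\begin{defn}\label{defM}
Let $N<\infty$. We call $V$ weak if $\norm V\le g/4$ and $|V[u]|\le\frac14\norm u_X^2$ for all $u$. In that case let $\sV$ be the operator in $X$ with $\la\sV u,u'\ra_X=V[u,u']$, and define a Hermitian form on the $N$-dimensional space $E$ by
\begin{equation}\label{eqM}
M[\psi]=V[\psi]+\la(\sS-P_0\sV P_0)^{-1}P_0\sV\psi,P_0\sV\psi\ra_X .
\end{equation}
\end{defn}

The inverse is taken in $X_0$. It has norm at most $4/3$, since $\sS$ is unitary. Expanding it gives the convergent Born series $M[\psi]=\sum_{l\ge0}V[(\sS P_0\sV)^l\psi,\psi]$.

\begin{prop}\label{index}
If $N<\infty$ and $V$ is weak, then $A-V$ has exactly $n_+(M)\le N$ eigenvalues in $[-g/2,0)$.
\end{prop}

\begin{proof}
Let $X_+$ be the closure of $\ch_+$ in $X$, so that $X=X_+\oplus\ch_-$ and $E\subset X_+$. On $\ch_-$ we have $(A-V)[z]\le-\frac34\norm z_X^2$. Hence \eqref{defS} defines a bounded form on $X_+$. By density, this extension does not change $n_-(S)$.

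For $\psi\in E$ put $u_\psi=\psi+(\sS-P_0\sV P_0)^{-1}P_0\sV\psi$. By \eqref{AinX},
$$(A-V)[u_\psi,v]=0\quad(v\in X_0),\qquad(A-V)[u_\psi]=-M[\psi].$$
Every $u\in X_+$ can be written uniquely as $u=(I-P_-)u_\psi+v$ with $\psi\in E$ and $v\in X_0\cap X_+$. As $\ch_-\subset X_0$,
$$S[u]=\max_{z\in\ch_-}(A-V)[u_\psi+v+z]=-M[\psi]+S[v].$$
Here $S[v]\ge(A-V)[v]\ge\frac34\norm v_X^2$. Thus $n_-(S)=n_+(M)$, and Lemma \ref{schur} applies.
\end{proof}

We return to $V=\varsigma K$ and prove the main result of this section, in which the defect need not be small.

\begin{theorem}\label{upper}
If $N_i<\infty$, then $\cN_i\le N_i+Cb_i$. If $V\le0$ at the edge $\Lambda_i$, which may be flat, then $\cN_i\le C\int d$.
\end{theorem}

\begin{proof}
We may assume $b<\infty$. Choose $t\in(0,1/4]$ with $t\norm u_X^2\le\frac g4\norm u^2$ for all $u$. Let $Y\subset X$ be the subspace from Proposition \ref{propX}(i), of codimension $\rho\le Cb$, and let $P_Y$ be the orthogonal projection in $X$ onto it. The form $V'[u]=V[P_Yu]$ satisfies $|V'[u]|\le t\norm u_X^2$, and so defines a bounded operator $V'$ in $L^2(\Omega)$. The form $V-V'$ vanishes on $Y\cap L^2(\Omega)$, so the operator $V-V'$ has rank at most $2\rho$. Thus $V'$ is compact and weak. By Proposition \ref{index}, $A-V'$ has at most $N$ eigenvalues in $[-g/2,0)$. A perturbation of finite rank changes the number of eigenvalues in an interval by at most its rank. Hence $\cN_i\le N+2\rho$.

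If $V\le0$, Proposition \ref{propL1} and the spectral theorem give $V=V'+V''$, where $-g/4\le V'\le0$ and $V''$ has rank at most $C\int d$. By Lemma \ref{schur}, $A-V'$ has no eigenvalue in $[-g/2,0)$, and we conclude as before.
\end{proof}

\section{Lower bound on the number of eigenvalues}\label{sec_lower}

We first estimate $M$ by integrals of the unperturbed waves.

\begin{lemma}\label{Mbounds}
Let $N<\infty$, $h<\infty$ and $\psi\in E$. Then
\begin{equation}\label{Kpsi}
\int(a_0-a_1)|\nabla\psi|^2\le\mu^{-2}K[\psi]\le\int a_0^2(\eps_1-\eps_0)|\nabla\psi|^2 .
\end{equation}
For every $\theta>0$ there is $c_\theta>0$ such that $h<c_\theta$ implies
\begin{equation}\label{Mpsi}
\int(a_0-a_1-\theta d)|\nabla\psi|^2\le\varsigma\mu^{-2}M[\psi]\le\int\big(a_0^2(\eps_1-\eps_0)+\theta d\big)|\nabla\psi|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Since $d$ is bounded and $h<\infty$, a dyadic decomposition shows that $(1+|y|)^{2m-2}\omega d$ is integrable. Take $f=u_r$ from Lemma \ref{packet}(iii) in \eqref{twosided}, and in \eqref{trial} with $\tau=0$ and $z=0$. Dominated convergence gives \eqref{Kpsi} and $\hK[\psi]\le C\int d|\nabla\psi|^2$. Given $t>0$, Propositions \ref{propL1} and \ref{propX} show that for small $h$ the operator $V$ is weak and $\hK\le t\norm\cdot_X^2$. Then \eqref{eqM} and \eqref{CS} give
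$$|M[\psi]-V[\psi]|\le\tfrac43\norm{\sV\psi}_X^2\le\tfrac43t\hK[\psi]\le Ct\int d|\nabla\psi|^2 ,$$
and \eqref{Mpsi} follows.
\end{proof}

\begin{theorem}\label{lower}
Let $\eps_1\ge\eps_0$ and $i=1$, or let $\eps_1\le\eps_0$ and $i=0$. Suppose that $\int d>0$ and $\norm K\le g/4$. If $N_i<\infty$, suppose also that $V$ is weak and $h_i<\infty$. Then $\cN_i\ge N_i$.
\end{theorem}

\begin{proof}
We have $V\ge0$, and we may assume $N>0$, so that $\Lambda>0$. Put $w=a_0-a_1$ if $i=1$ and $w=a_0^2(\eps_0-\eps_1)$ if $i=0$. Then $w\ge0$, and $w>0$ on a set of positive measure. Let $\psi\ne0$ belong to $E$ if $N<\infty$, and to $\ker A$ if $N=\infty$. In both cases $A[\psi]=0$. By \eqref{Kpsi} or \eqref{twosided}, respectively, and by Lemma \ref{ucp},
$$V[\psi]\ge\mu^2\int w|\nabla\psi|^2>0 .$$
Now \eqref{Shalf}, extended to $X_+$ in the first case, gives $S[\psi]<0$. Hence $\cN_i=n_-(S)\ge N$.
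\end{proof}

We can now state our main result. The quantities $N_i$, $b_i$, $h_i$ and $M_i$ are those of Definitions \ref{defN} and \ref{defM} for the edge $\Lambda_i$.

\begin{theorem}\label{main}
There are $c,C>0$, depending only on $\eps_0$, $k_x$, the gap and $R$, such that for every $\eps_1$ satisfying Assumption \ref{ass} the number $\cN$ of eigenvalues of $L_1$ in $(\Lambda_0,\Lambda_1)$ has the following properties.
\begin{enumerate}
\item[(i)] Let $\eps_1\ge\eps_0$ and $i=1$, or let $\eps_1\le\eps_0$ and $i=0$. If $N_i<\infty$, then
$$\cN\le N_i+Cb_i,\qquad\text{and}\qquad\cN=N_i\quad\text{if }0<h_i<c .$$
If $N_i=\infty$, then $\cN=\infty$ whenever $0<\int d<c$.
\item[(ii)] Let $N_0,N_1<\infty$. Without any condition on the sign of $\eps_1-\eps_0$,
$$\cN\le N_0+N_1+C(b_0+b_1),$$
and
$$\cN=n_+(M_0)+n_+(M_1)\quad\text{if }h_0+h_1<c .$$
\item[(iii)] If $\eps_1=\eps_0$ for $|y|>R$, then $b_i=h_i=\int d$. In this case the equalities in (i) and (ii) also hold with the smallness conditions replaced by
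$$0<\norm{(L_1+1)^{-1}-(L_0+1)^{-1}}<c .$$
\end{enumerate}
\end{theorem}

\begin{proof}
The inequalities follow from \eqref{halves} and Theorem \ref{upper}, because in (i) we have $V\le0$ at the other edge. By Propositions \ref{propL1} and \ref{propX}(ii) and Lemma \ref{normres}, each smallness condition implies that $\norm K\le g/4$ and that $V$ is weak at the non-flat edges concerned. Then $\cN=\cN_0+\cN_1$, and Proposition \ref{index} gives the equality in (ii). In (i), Lemma \ref{schur} gives $\cN_{1-i}=0$, while Proposition \ref{index} and Theorem \ref{lower} give $\cN_i=N_i$.
\end{proof}

\begin{remark}
Under the hypotheses of \cite[Theorem 3]{BHPRW19}, all $m_j$ at $\Lambda_1$ equal $1$. So $N_1=n$, where the quasi-momenta $\pm\pi$ count as one point. Also $h_1\le C\norm{a_0-a_1}_\infty$ when this norm is small. That theorem is therefore contained in (i).
\end{remark}

\begin{remark}
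The formula in (ii) holds whether or not the forms $M_i$ are degenerate. Often \eqref{Mpsi} determines their signatures. For example, let $a_1=a_0-tw$ with $|w|\le C(1+|y|)^{-2m}$ for the values of $m$ at both edges, and put $W_i[\psi]=\int w|\nabla\psi|^2$ for $\psi\in E_i$. By Remark \ref{remsize} and \eqref{Mpsi}, $\varsigma t^{-1}\mu_i^{-2}M_i\to W_i$ as $t\to0$. If $W_0$ and $W_1$ are non-degenerate, then $\cN=n_-(W_0)+n_+(W_1)$ for small $t>0$.
\end{remark}

\section{Sharpness of the estimates}\label{sec_sharp}

The following theorem shows, in turn, that the additive constant in Theorem \ref{main}(ii) is optimal, that the linear growth and the Lebesgue exponent are optimal, and that the power in the weight is optimal. It also shows that a periodic weight is needed when the Bloch waves $\psi_j(0)$ with $m_j=m$ have unbounded gradients.

\begin{theorem}\label{sharp}
For every background and every gap the following statements hold.
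\begin{enumerate}
\item[(i)] Let $N_0,N_1<\infty$. There is a bounded real function $w$, $1$-periodic in $x$ and compactly supported in $y$, such that $\cN=N_0+N_1$ for $a_1=a_0-tw$ and all sufficiently small $t\ne0$.
\item[(ii)] For $\nu\in\N$ and $0<p<1$ there are defects $\eps_1\ge\eps_0$, supported in $0<y<1$, with $\cN\ge\nu$, $\int d\le C\nu$ and $\int d^p$ arbitrarily small.
\item[(iii)] Let $N_1<\infty$, let $\gamma\in\R$, and let $\tilde\omega\ge0$ be $\Z^2$-periodic and locally integrable. Suppose that, for some $c'>0$, $\cN$ is bounded on the set of defects $\eps_1\ge\eps_0$ with
\begin{equation}\label{otherweight}
\int d+\int_{|y|>R}|y|^\gamma\tilde\omega\,d<c' .
\end{equation}
Then, in the notation for the edge $\Lambda_1$, $\gamma\ge2m-1$. If $\gamma=2m-1$, then $\tilde\omega$ is bounded below by a positive multiple of $|\nabla\psi_j(0)|^2$ for each $j$ with $m_j=m$.
\end{enumerate}
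\end{theorem}

\begin{proof}
(i) We make the first Born term vanish and the second one positive, at both edges. Let $q=N_0^2+N_1^2$ and $L\in\N$. On $\Omega$ put
$$w=\sum_{l=0}^q\beta_l\mathbf 1_{Q_l},\qquad Q_l=Q+lL\hy .$$
The requirement that $\int w|\nabla\psi|^2=0$ on $E_0$ and on $E_1$ consists of $q$ real linear equations. Choose a nonzero real solution $(\beta_l)$.

Fix an edge with $N>0$. By Lemma \ref{packet}, the form $W[f]=\int w|\nabla G_0f|^2$ extends to $X$, with $\nabla G_0\psi=\mu\nabla\psi$ for $\psi\in E$. Let $\sW$ be the operator in $X$ which represents it. As $W$ vanishes on $E$, we have $\sW E\subset X_0$. For small $t$, \eqref{twosided} gives
$$0\le K[f]-tW[f]\le\int\frac{t^2w^2}{a_1}|\nabla G_0f|^2\le Ct^2\norm{w\nabla G_0f}^2 .$$
So $V$ is weak for small $t$, and $\sV=\varsigma t\sW+O(t^2)$. Testing with elements of $\ch_-$ shows that $\norm{P_-\sW\psi}_X\le C\norm{w\nabla\psi}$. Since $\sS=I-2P_-$, \eqref{eqM} yields
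\begin{equation}\label{second}
M[\psi]\ge t^2\big(\norm{\sW\psi}_X^2-C\norm{w\nabla\psi}^2\big)-O(|t|^3)\norm\psi_X^2 ,
\end{equation}
with $C$ independent of $w$. We show that the bracket is positive definite for large $L$.

By Lemma \ref{ucp}, $|\psi|_Q=\norm{\nabla\psi}_{L^2(Q)}$ is a norm on $E$. Choose first $r$ and then $L$ so large that, for all $\psi\in E$, the packets of Lemma \ref{packet}(iii) satisfy
$$\norm{\nabla G_0u_r-\mu\nabla\psi}_{L^2(Q)}\le\frac\mu4|\psi|_Q,\qquad\norm{\nabla G_0u_r}_{L^2(|y|\ge L-1)}\le\frac\mu{4q}|\psi|_Q .$$
Given $\psi\ne0$, let $l$ maximize $|\beta_l|\norm{\nabla\psi}_{L^2(Q_l)}$, and call the maximum $\Xi$. It is positive by Lemma \ref{ucp}. Put $\psi'=\psi(\cdot+lL\hy)\in E$, and let $u$ be the packet $u_r$ of $\psi'$, shifted back by $lL\hy$. Then $\norm{P_0u}_X^2=A[u]\le C|\psi'|_Q^2/r$. Separating $Q_l$ from the other $q$ cells, we find
$$|\la\sW\psi,P_0u\ra_X|=\mu\Big|\int w\nabla\psi\cdot\overline{\nabla G_0u}\Big|\ge\mu^2\Big(\frac34-\frac14\Big)\Xi\,|\psi'|_Q .$$
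Hence $\norm{\sW\psi}_X^2\ge cr\,\Xi^2\ge cr(q+1)^{-1}\norm{w\nabla\psi}^2$, with $c$ independent of $r$, $L$ and $w$. If $r$ and $L$ are chosen large enough for both edges, \eqref{second} shows that $M_0$ and $M_1$ are positive definite for small $t\ne0$. Now apply Proposition \ref{index} and \eqref{halves}.

(ii) We use small resonant rods. Let $\lambda$ be the midpoint of the gap. Let $U$ be a normalized Dirichlet eigenfunction of $-\Delta$ in the unit disc which is odd in $x$, with eigenvalue $\kappa$, and extend it by zero. Take distinct points $\bx_1,\dots,\bx_\nu\in Q$, and $r$ so small that the discs $D_{2r}(\bx_l)$ are disjoint subsets of $Q$. In $\Omega$, put $\eps_1=\kappa/(\lambda r^2)$ on the discs $D_r(\bx_l)$ and $\eps_1=\eps_0$ elsewhere. For small $r$ we have $\eps_1\ge\eps_0$, $\int d\le C\nu$ and $\int d^p\le C\nu r^{2-2p}$.

Let $u=\sum_l\alpha_lr^{-1}U((\bx-\bx_l)/r)$, so that $\norm u=|\alpha|$. For $\phi\in H^1_{qp}$, Green's formula gives
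$$B_1[u-(\lambda+1)G_1u,\phi]=\frac{\lambda r^2}\kappa\sum_l\int_{\partial D_r(\bx_l)}\partial_{\mathbf n}u\;\overline\phi .$$
On the $l$-th circle, $\partial_{\mathbf n}u$ has mean zero and is bounded by $C|\alpha_l|r^{-2}$. By the scaled trace and Poincar\'e inequalities on the annuli, where $\eps_1=\eps_0$, the modulus of the right side is at most
$$Cr\sum_l|\alpha_l|\,\norm{\nabla\phi}_{L^2(D_{2r}(\bx_l)\setminus D_r(\bx_l))}\le Cr\norm u\,B_1[\phi]^{1/2}.$$
Thus $\norm{u-(\lambda+1)G_1u}\le Cr\norm u$ on a space of dimension $\nu$. For small $r$ the spectral theorem gives $\cN\ge\nu$.

(iii) Fix $j$ with $m_j=m$, and $\nu\in\N$. For a bounded $\Z^2$-periodic function $\vartheta\ge0$ and large $r\in\N$, put
$$a_1=a_0-r^{-2m}\vartheta\,\mathbf 1_{\{r<y<2r\}} .$$
As $r\to\infty$, we have $\int d\to0$ and hence $\norm K\to0$. The second integral in \eqref{otherweight} is at most $C_\gamma r^{\gamma+1-2m}\int_Q\vartheta\tilde\omega$ for large $r$.

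Let $F$ range over a fixed $\nu$-dimensional space of functions with $\hat F\in C_c^\infty(-\delta,\delta)$, and normalize $F$ in $L^2(\R)$. Let $u$ be the packet with $F_j(y)=r^{-1/2}F(y/r)$ and all other envelopes zero. Then $r^{2m}A[u]\le C$, and \eqref{series} gives $\nabla G_0u=\mu F_j\nabla\psi_j(0)+O(\omega^{1/2}r^{-3/2})$. By \eqref{twosided},
$$r^{2m}V[u]\ge\int_{r<y<2r}\vartheta|\nabla G_0u|^2\longrightarrow\mu^2\int_Q\vartheta|\nabla\psi_j(0)|^2\int_1^2|F|^2dy ,$$
uniformly in $F$. The last factor is bounded away from zero, because the functions $F$ are entire. By Lemma \ref{schur} there is thus $\Gamma_\nu>0$, independent of $\vartheta$, such that $\cN\ge\nu$ for large $r$ whenever $\int_Q\vartheta|\nabla\psi_j(0)|^2\ge\Gamma_\nu$.

If $\gamma<2m-1$, take $\vartheta$ to be a large constant. If $\gamma=2m-1$ and the asserted lower bound fails, the set $\{\tilde\omega<\theta|\nabla\psi_j(0)|^2\}$ has positive measure for every $\theta>0$. Take $\vartheta$ to be the multiple of its indicator function with $\int_Q\vartheta|\nabla\psi_j(0)|^2=\Gamma_\nu$. Then $\int_Q\vartheta\tilde\omega\le\theta\Gamma_\nu$, and we choose $\theta$ small. In both cases \eqref{otherweight} and $\cN\ge\nu$ hold for large $r$. As $\nu$ is arbitrary, this contradicts the hypothesis.
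\end{proof}

\appendix

\section{Proof of Lemma \ref{ucp}}\label{app}

We use Alessandrini's strong unique continuation theorem for planar equations with measurable coefficients \cite{Ale12}. For our equation it states that a weak solution vanishes identically if, for concentric discs $D_r$, we have $\norm\psi_{L^2(D_r)}=O(r^p)$ as $r\to0$ for every $p$. To produce such a zero we adapt the density point argument of \cite{dFG} to the gradient.

Suppose that $\nabla\psi=0$ on a set $Z$ of positive measure. Treating real and imaginary parts separately, we may assume that $\psi$ is real. Centre the discs $D_r$, $r\le1$, at a density point of $Z$. Let $\psi_r$ be the mean of $\psi$ over $D_r$, and put
$$e(r)=\norm{\nabla\psi}_{L^2(D_r)},\qquad\gamma(r)=r^{-1}\norm{\nabla\psi}_{L^1(D_r)} .$$
By the Cauchy-Schwarz and Sobolev-Poincar\'e inequalities,
$$\gamma(r)\le r^{-1}|D_r\setminus Z|^{1/2}e(r)=o(1)\,e(r),\qquad\norm{\psi-\psi_r}_{L^2(D_r)}\le Cr\gamma(r).$$
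Let $\zeta\in C_c^\infty(D_r)$ satisfy $0\le\zeta\le1$, $\zeta=1$ on $D_{r/2}$ and $|\nabla\zeta|\le C/r$. Testing the equation with $\zeta$ gives $\Lambda|\int_{D_r}\psi\zeta|\le C\gamma(r)$. As $\Lambda>0$, it follows that $r^2|\psi_r|\le C\gamma(r)$, and hence
\begin{equation}\label{psismall}
r\norm\psi_{L^2(D_r)}\le C\gamma(r).
\end{equation}
Testing with $\zeta^2(\psi-\psi_r)$ now gives
$$e(r/2)^2\le Cr^{-2}\norm{\psi-\psi_r}_{L^2(D_r)}^2+C\norm\psi_{L^2(D_r)}\norm{\psi-\psi_r}_{L^2(D_r)}\le C\gamma(r)^2 .$$
Thus $e(r/2)\le o(1)\,e(r)$. By iteration, $e(r)=O(r^p)$ for every $p$. By \eqref{psismall} the same is true of $\norm\psi_{L^2(D_r)}$, and so $\psi=0$. \qed

\end{document}
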